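\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The Nisnevich conjecture over two-dimensional bases]{The Nisnevich conjecture via projective lines: two-dimensional base rings and groups with bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

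\begin{abstract}
Let $R$ be a local ring of a smooth scheme over a normal local ring $B$ of dimension at most two, and let $r$ be a non-zero element of the maximal ideal of $B$. We prove that generically trivial torsors over $R[1/r]$ are trivial for all totally isotropic simply connected groups over $B[1/r]$. For regular $B$, the same holds for all quasi-split groups over $B$. This gives cases of the Nisnevich conjecture, in every dimension, in which the ring or the divisor is ramified. Over a discrete valuation ring, we obtain the statement for all totally isotropic reductive groups over the fraction field, with no assumption on their reduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quillen \cite{Qui} asked whether finitely generated projective modules over $R[1/r]$ are free, where $R$ is a regular local ring and $r\in\fm_R\setminus\fm_R^2$. Nisnevich \cite{Nis} extended the question to torsors. In its present form \cite{Fed,CesDiv}, his conjecture says that every generically trivial $G$-torsor over $R[1/r]$ is trivial, for any reductive $R$-group $G$ such that $G_{R/(r)}$ is totally isotropic.

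The geometric proofs of the conjecture move a torsor along a relative curve. They use that both $R$ and the divisor $r=0$ are smooth over a field or a Dedekind ring. In this article, the base is allowed to have dimension two and to be ramified, and the divisor is pulled back from an arbitrary principal divisor of the base. The geometric part of our argument never uses the group along the divisor, so it applies to groups with bad reduction as well.

\begin{theorem*}[Theorem \ref{th:main}]
Let $B$ be a normal Noetherian local domain of dimension at most two, and $0\neq r\in\fm_B$. Let $B\to R$ be a regular local homomorphism, and let $G$ be a totally isotropic reductive group over $B[1/r]$. Then every generically trivial $G$-torsor over $R[1/r]$ is trivial in each of the following cases:
\begin{itemize}
\item[(a)] $\dim B=1$;
\item[(b)] $G$ is semisimple and simply connected;
\item[(c)] $B$ is regular, and $G$ extends to a quasi-split reductive $B$-group;
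\item[(d)] $B$ is unramified regular, and $G$ extends to a totally isotropic reductive $B$-group.
\end{itemize}
\end{theorem*}

The dimension of $R$ and the residue fields are arbitrary. We do not prove the conjecture for all ramified regular local rings; see Section \ref{sect:limits}.

\subsection{The Nisnevich conjecture}

Gabber \cite{Gab} answered Quillen's question in dimension at most three, and Bhatwadekar and Rao \cite{BR} answered it for local rings of smooth varieties over infinite fields. For dimension four, see \cite{Li}. The closest earlier results on torsors are the following.

(1) Fedorov \cite{Fed} proved the conjecture for rings containing an infinite field, and showed that an isotropy assumption is necessary. \v{C}esnavi\v{c}ius \cite{CesDiv} proved it for all rings containing a field.

(2) Let $R$ be geometrically regular over a Dedekind ring $O$, and $r\in O$. Then \cite{CesDiv} covers quasi-split groups over $R$ and quasi-split groups over $O[1/r]$. Torsors under reductive groups defined over $O$ itself are treated by Guo and Liu \cite{GL}.

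(3) Liu \cite{Liu} proved the conjecture for an $O$-smooth divisor in an $O$-smooth scheme, for reductive groups defined on the whole scheme.

(4) In dimension two, a generically trivial torsor over $R[1/r]$ extends to $R$, so the question reduces to the Grothendieck--Serre conjecture. For quasi-split groups in this dimension, see \cite{Nis,GuoTwo}.

For local rings, case (a) of the theorem replaces quasi-split groups over $O[1/r]$ in (2) by totally isotropic ones. Cases (b), (c) and (d) include pairs $(R,r)$ of arbitrary dimension that are not covered by (3).

\subsection{Key construction and applications}

The geometric content of the article is the following reduction to the generic point of the closed fibre. It holds for all totally isotropic reductive groups.

\begin{proposition*}[Proposition \ref{prop:key}]
Let $B$, $r$ and $G$ be as above, and let $R$ be the local ring of a smooth $B$-scheme at a point of its closed fibre. If a $G$-torsor over $R[1/r]$ is trivial over $R_{\fm_BR}[1/r]$, then it is trivial.
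\end{proposition*}

The ring $R_{\fm_BR}[1/r]$ is a Dedekind domain or a field, and we finish the proof there by group theory. One should not expect this last step to be formal: Gersten injectivity for K-theory fails for ramified regular local rings \cite{Feld}, already in dimension two \cite{OAI}.

For complete rings, the assumption that $G$ comes from the base disappears. Let $W$ be a complete discrete valuation ring with uniformiser $p$. By Corollary \ref{cor:complete}, the Nisnevich conjecture holds in the following situations.
\begin{itemize}
\item[(1)] $R=W[[u,z_1,\dots,z_n]]$, the element $r$ is an Eisenstein polynomial in $u$, and $G$ is any group allowed by the conjecture.
\item[(2)] $R=W[[x,y,z_1,\dots,z_n]]/(p-g)$ for any $g\in (x,y)^2W[[x,y]]$, the element $r$ is $x$, and $G$ is simply connected or quasi-split.
\end{itemize}
Case (a) also answers Quillen's question with coefficients in an arbitrary division algebra over the fraction field of the base, in ranks at least two; see Corollary \ref{cor:modules}.

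\subsection{Proof strategy and overview}

We descend the torsor to a local ring of $\A^d_B$, extend it to a large open subscheme of a projective space, and restrict it to a line. Guo and Liu \cite{GL} use this scheme for constant groups over Pr\"ufer bases. Here the torsor is extended only over $\PP^d_{B[1/r]}$, while the line is chosen in the closed fibre of $\PP^d_B$. The extension exists outside a subset $M$ of codimension at least three. No component of the closure $\overline M$ lies in the divisor $r=0$, so $\overline M$ meets the closed fibre in codimension at least two, even when $\dim B=2$. Thus a general line misses $\overline M$. Druzhinin \cite[Section 6]{Dru} obtains the same kind of gain in dimension for framed correspondences over one-dimensional bases, by closing up a locus from the generic fibre before choosing a curve that avoids it. On the line, we apply a theorem of \v{C}esnavi\v{c}ius and Fedorov.

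Section \ref{sect:torsors} recalls the external results. Section \ref{sect:descent} contains the descent to the affine space, and Section \ref{sect:lines} constructs the line and proves the key proposition. The theorem is deduced in Section \ref{sect:main}, and its applications in Section \ref{sect:appl}. Appendix \ref{app:finite} deals with finite residue fields, and Appendix \ref{app:dedekind} with torsors over Dedekind domains.

\subsubsection{Limits of the method}\label{sect:limits}
If $\dim B\geq 3$, then $\overline M$ may contain a divisor of the closed fibre, and every line meets it. So our argument does not reach general ramified rings. For a ramified regular $B$ of dimension two and a totally isotropic $B$-group outside (b) and (c), it reduces the conjecture to the Grothendieck--Serre conjecture in dimension two, which we do not address.

\subsection{Conventions}

\subsubsection{Rings}
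The maximal ideal of a local ring $R$ is $\fm_R$. A homomorphism of Noetherian rings is \emph{regular} if it is flat with geometrically regular fibres. A regular local ring is \emph{unramified} if it admits a regular homomorphism from a field or a Dedekind ring. An algebra is \emph{essentially \'etale} if it is a localisation of an \'etale algebra. For a local ring $R$, we write
\[R(s)=R[s]_{\fm_RR[s]}.\]
The codimension of a point of a scheme is the dimension of its local ring. For a function $f$ on a scheme $X$, we denote by $X[1/f]$ its non-vanishing locus.

\subsubsection{Groups}
Reductive groups have connected fibres, and torsors are right torsors. A parabolic subgroup $P$ of a reductive group $G$ is \emph{strictly proper} if no geometric fibre of $P$ contains a simple factor of the derived group of the corresponding fibre of $G$. We call $G$ \emph{totally isotropic} if it has a strictly proper parabolic subgroup. This property is stable under base change, and holds for quasi-split groups. Over a local ring it agrees with the notion in \cite{CF,CesDiv}, and in general it implies that notion. A torsor over an integral scheme is \emph{generically trivial} if it is trivial over the function field.

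\section{Torsors: patching, extension and triviality}\label{sect:torsors}

\subsection{External results}

\begin{theorem}[{\cite[Theorem 4.2]{CF}}]\label{th:horrocks}
Let $G$ be a totally isotropic reductive group over a commutative ring $A$. If a $G$-torsor over $\PP^1_A$ is trivial along the section at infinity, then it is trivial over $\A^1_A$.
\end{theorem}

It matters below that $A$ need not be semilocal.

\begin{theorem}[{\cite[Th\'eor\`eme 6.13]{CTSpurity}}]\label{th:purity}
Let $G$ be a reductive group over a regular local ring $A$ of dimension two. Every $G$-torsor over the punctured spectrum of $A$ extends to $A$.
\end{theorem}

\begin{theorem}\label{th:GS}
Let $G$ be a reductive group over a regular local ring $A$. Every generically trivial $G$-torsor is trivial in the following cases:
\begin{itemize}
\item[(1)] $G$ is a torus \cite[Theorem 4.1]{CTStori};
\item[(2)] $A$ is a discrete valuation ring (Nisnevich; see \cite{GuoDed});
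\item[(3)] $A$ is unramified, and $G$ is totally isotropic \cite{CF}.
\end{itemize}
\end{theorem}

\begin{lemma}[{\cite[Th\'eor\`eme 1.1]{MB}}]\label{lm:patching}
Let $A\to A'$ be a flat homomorphism, and let $q\in A$ be such that $A/qA\cong A'/qA'$. Let $G$ be a reductive $A$-group. Every $G$-torsor over $A'$ that is trivial over $A'[1/q]$ is the base change of a $G$-torsor over $A$ that is trivial over $A[1/q]$.
\end{lemma}

\subsection{Extension in codimension two}

The next lemma is a standard consequence of Theorem \ref{th:purity}.

\begin{lemma}\label{lm:extension}
Let $Y$ be a regular integral Noetherian scheme, $G$ a reductive $Y$-group, and $Q$ a generically trivial $G$-torsor over a non-empty open $U\subset Y$. Then $Q$ extends to an open $V\supset U$ that contains all points of $Y$ of codimension at most two.
\end{lemma}

\begin{proof}
Choose a non-empty open $U_0\subset U$ over which $Q$ is trivial. Let $U_1$ be the complement in $Y$ of the closure of $U\setminus U_0$, so that $U_1\cap U=U_0$. A point of codimension one in this closure is one of its generic points, and hence lies in $U$. So $V=U\cup U_1$ contains all points of codimension at most one. We extend $Q$ to $V$ by gluing it to the trivial torsor over $U_1$.

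The points of codimension two outside $V$ are generic points of $Y\setminus V$, so there are finitely many of them. For such a point $z$, the preimage of $V$ in $\Spec\calO_{Y,z}$ is the punctured spectrum. By Theorem \ref{th:purity}, the restriction of $Q$ extends to $\calO_{Y,z}$. This extension spreads out to an open neighbourhood $V_z$ of $z$, together with its identification with $Q$ over $V_z\cap V$. We glue, replace $V$ by $V\cup V_z$, and repeat.
\end{proof}

\section{Descent to the affine space}\label{sect:descent}

In this section, we prove a form of the lemma of Lindel \cite{Lin} and Ojanguren \cite{Oja} over a local base of any dimension. For Pr\"ufer bases, see \cite{GL}.

\begin{lemma}\label{lm:retraction}
Let $A\to A'$ be an essentially \'etale homomorphism of Noetherian rings. Let $I$ be an ideal in the Jacobson radical of $A'$ such that $A\to A'/I$ is surjective, and let $J$ be the kernel of this map. Then $JA'=I$.
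\end{lemma}

\begin{proof}
The ideal $\bar I=I/JA'$ is the kernel of a retraction $A'/JA'\to A/J$. Hence $\bar I/\bar I^2\cong\Omega_{A'/A}\otimes_{A'}A'/I=0$, and $\bar I=0$ by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{prop:lindel}
Let $B$ be a Noetherian local ring with an infinite residue field $k$. Let $X$ be a smooth affine $B$-scheme whose closed fibre $X_k$ is integral of dimension $d\geq1$. Let $x\in X_k$ be a closed point, and $R=\calO_{X,x}$. Suppose that $h\in\calO(X)$ is non-zero on $X_k$ and lies in $\fm_R^2$.

Then there are a closed point $y\in\A^d_k$, an essentially \'etale local $B$-homomorphism
\[S=\calO_{\A^d_B,y}\to R,\]
and an element $q\in S\setminus\fm_BS$, such that $qR=hR$ and $S/qS\cong R/qR$.
\end{proposition}

\begin{proof}
Step 1) Let $Z\subset X$ be the vanishing locus of $h$, so that $\dim Z_k\leq d-1$. Fix a closed immersion $X\subset\A^N_B$. Since $k$ is infinite, there are functions $l_1,\dots,l_d$ of degree at most one on $\A^N_B$ whose reductions have the following properties:
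\begin{itemize}
\item[(p1)] $(l_1,\dots,l_d)\colon X_k\to\A^d_k$ is \'etale at $x$ and injective on the set of $\bar k$-points over $x$;
\item[(p2)] $(l_1,\dots,l_{d-1})\colon Z_k\to\A^{d-1}_k$ is finite;
\item[(p3)] $l_d(x)\neq0$.
\end{itemize}
Indeed, each property holds on a dense open subset of the space of coefficients over $\bar k$. By (p1), the map
\begin{equation}\label{eq:jets}
k[l_1,\dots,l_d]\to R/(\fm_BR+\fm_R^n)
\end{equation}
is surjective for every $n$. This is checked over $\bar k$, where it corresponds to an unramified morphism from a finite scheme that is injective on points.

Step 2) Let $S_0$ be the local ring of $\A^{d-1}_B$ at the image of $x$ under $(l_1,\dots,l_{d-1})$. By (p2) and Zariski's main theorem, $R/hR\cong C_{\fn}$ for a finite $S_0$-algebra $C$ and a maximal ideal $\fn\subset C$. Choose $n\geq2$ with $\fn^nC_{\fn}\subset\fm_{S_0}C_{\fn}$. By the Chinese remainder theorem, there is $t\in C$ that is congruent to $l_d$ modulo $\fn^nC_{\fn}$ and lies in all other maximal ideals of $C$.

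Consider the finite homomorphism $S_0[T]\to C$, $T\mapsto t$. Let $\fq$ be the preimage of $\fn$, and put $S=S_0[T]_{\fq}$. This is the local ring of $\A^d_B$ at a closed point $y\in\A^d_k$. By (p3), we have $T\notin\fq$, so $\fn$ is the only prime of $C$ over $\fq$. Hence $C_{\fn}=C\otimes_{S_0[T]}S$ is finite over $S$. By \eqref{eq:jets}, the $S_0$-algebra $C_{\fn}/\fm_{S_0}C_{\fn}$ is generated by $t$. Therefore $S\to R/hR$ is surjective by Nakayama's lemma.

Step 3) Lift the image of $t$ in $R/hR$ to $\tilde t\in R$. Sending $T$ to $\tilde t$, we get a local homomorphism $S\to R$. Since $h\in\fm_R^2$ and $n\geq2$, we have $\tilde t\equiv l_d$ modulo $\fm_R^2$. So $dl_1,\dots,dl_{d-1},d\tilde t$ is a basis of $\Omega_{R/B}$ by (p1), and $S\to R$ is essentially \'etale.

Let $J$ be the kernel of $S\to R/hR$. Then $JR=hR$ by Lemma \ref{lm:retraction}. Since $R$ is local, some $q\in J$ generates $hR$, and then $J=qS$ by faithful flatness. Finally, $q\notin\fm_BS$ because $h\notin\fm_BR$.
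\end{proof}

\section{Lines in the compactification}\label{sect:lines}

Throughout the section, $B$ is a normal Noetherian local domain of dimension at most two with residue field $k$, and $0\neq r\in\fm_B$. The ring $B[1/r]$ is normal of dimension at most one, hence regular. We fix a totally isotropic reductive $B[1/r]$-group $G$.

\subsection{The locus where the torsor is undefined}

\begin{lemma}\label{lm:closure}
Let $M\subset\PP^d_{B[1/r]}$ be a closed subset all of whose points have codimension at least three. Let $\overline M$ be its closure in $\PP^d_B$. Then all points of $\overline M_k=\overline M\cap\PP^d_k$ have codimension at least two in $\PP^d_k$.
\end{lemma}

\begin{proof}
A point $z\in\overline M_k$ is a specialisation of a point $m\in M$. We have $z\neq m$, since $r$ vanishes at $z$ and not at $m$. By flatness,
\[4\leq\dim\calO_{\PP^d_B,m}+1\leq\dim\calO_{\PP^d_B,z}=\dim B+\dim\calO_{\PP^d_k,z}.\qedhere\]
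\end{proof}

\subsection{A line avoiding the locus}

\begin{lemma}\label{lm:line}
Suppose that $k$ is infinite. Let $\overline M$ be as in Lemma \ref{lm:closure}, with $d\geq 1$. Let $y\in\A^d_k\setminus\overline M$, and $S=\calO_{\A^d_B,y}$. Let $U_0\subset\A^d_B$ be an open subscheme that meets $\A^d_k$. Then there is a $B$-morphism
\[\ell\colon\PP^1_S\to\PP^d_B\setminus\overline M\]
whose restriction to the zero section is the canonical morphism $\Spec S\to\A^d_B$, and which sends the section at infinity into $U_0$.
\end{lemma}

\begin{proof}
Consider $y$ as a rational point of $\PP^d_{k(y)}$. By Lemma \ref{lm:closure}, the lines joining $y$ to the points of $\overline M_{k(y)}$ sweep out a subset of dimension at most $d-1$. The set $k^d$ is Zariski dense in $\A^d_{k(y)}$. So there is $\bar v\in U_0(k)$ outside this subset and different from $y$. The line through $y$ and $\bar v$ misses $\overline M_{k(y)}$.

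Lift $\bar v$ to $v\in B^d$. Since $B$ is local, $v\in U_0(B)$. Let $\tau\in S^d$ be the vector of coordinate functions. The vectors $(1,\tau)$ and $(1,v)$ in $S^{d+1}$ are linearly independent modulo $\fm_S$. Hence they define a morphism
\[\ell\colon\PP^1_S\to\PP^d_B,\qquad[\lambda:\mu]\mapsto[\lambda(1,\tau)+\mu(1,v)],\]
which takes $0=[1:0]$ to $\tau$ and $\infty=[0:1]$ to $v$. The closed subset $\ell^{-1}(\overline M)$ misses the closed fibre of $\PP^1_S$. It is therefore empty, since $\PP^1_S$ is proper over the local ring $S$.
\end{proof}

\subsection{Reduction to the generic point of the closed fibre}

Let $R$ be the local ring of a smooth $B$-scheme at a point of its closed fibre. Then $R$ is a normal domain, and the ideal $\fm_BR$ is prime because $R/\fm_BR$ is a regular local ring.

\begin{proposition}\label{prop:key}
If a $G$-torsor $E$ over $R[1/r]$ is trivial over $R_{\fm_BR}[1/r]$, then $E$ is trivial.
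\end{proposition}

\begin{proof}
By finite presentation, $E$ is trivial over $R[1/(rh)]$ for some $h\in R\setminus\fm_BR$. If $h$ is a unit, there is nothing to prove. Otherwise the closed fibre has positive dimension $d$.

Step 1) Suppose first that $k$ is infinite. By spreading out, we write $R=\calO_{X,x}$, where $X$ is smooth and affine over $B$ with integral closed fibre, $h\in\calO(X)$, and $E$ is defined over $X[1/r]$ and trivial over $X[1/(rh)]$. It suffices to prove the claim after replacing $x$ by a closed point of $X_k$ in its closure. So we assume that $x$ is closed. Replacing $h$ by $h^2$, we also assume that $h\in\fm_R^2$.

Let $y$, $S$ and $q$ be given by Proposition \ref{prop:lindel}. By Lemma \ref{lm:patching} applied to $S[1/r]\to R[1/r]$, the torsor $E$ is the base change of a $G$-torsor $Q$ over $S[1/r]$ that is trivial over $S[1/(rq)]$. We are going to show that $Q$ is trivial.

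Step 2) Choose an affine open neighbourhood $U$ of $y$ in $\A^d_B$ such that $q\in\calO(U)$, and such that $Q$ spreads out to a torsor over $U[1/r]$ that is trivial over $U[1/(rq)]$. The open subscheme $U_0=U[1/q]$ meets $\A^d_k$, since $q\notin\fm_BS$.

By Lemma \ref{lm:extension}, this torsor extends to a torsor $\widetilde Q$ over $\PP^d_{B[1/r]}\setminus M$, where $M$ is closed, is disjoint from $U$, and consists of points of codimension at least three. Since $U$ is open, $y\notin\overline M$. Let $\ell$ be given by Lemma \ref{lm:line}. After inverting $r$, it induces a morphism
\[\PP^1_{S[1/r]}\to\PP^d_{B[1/r]}\setminus M\]
over $B[1/r]$. The inverse image of $\widetilde Q$ is a $G$-torsor over $\PP^1_{S[1/r]}$. It restricts to $Q$ along the zero section, and is trivial along the section at infinity. By Theorem \ref{th:horrocks}, the torsor $Q$ is trivial.

Step 3) Now let $k$ be arbitrary. The ring $B(s)$ is a normal Noetherian local domain of the same dimension as $B$, with infinite residue field. The ring $R(s)$ is a local ring of a smooth $B(s)$-scheme at a point of the closed fibre, and $h\notin\fm_BR(s)$. By Steps 1 and 2, the torsor $E$ is trivial over $R(s)[1/r]$. So $E$ is trivial by Lemma \ref{lm:gauss}.
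\end{proof}

\section{The Nisnevich conjecture over two-dimensional bases}\label{sect:main}

We combine Proposition \ref{prop:key} with results on Dedekind domains and on two-dimensional regular local rings.

\begin{theorem}\label{th:main}
Let $B$ be a normal Noetherian local domain of dimension at most two, and $0\neq r\in\fm_B$. Let $B\to R$ be a regular local homomorphism, and let $G$ be a totally isotropic reductive group over $B[1/r]$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\dim B=1$;
\item[(b)] $G$ is semisimple and simply connected;
\item[(c)] $B$ is regular, and $G$ extends to a quasi-split reductive $B$-group;
\item[(d)] $B$ is unramified regular, and $G$ extends to a totally isotropic reductive $B$-group.
\end{itemize}
Then every generically trivial $G$-torsor $E$ over $R[1/r]$ is trivial.
\end{theorem}

\begin{proof}
The ring $R$ is a normal domain, and $E$ is trivial over $R[1/(rf)]$ for some $f\neq0$. By Popescu's theorem \cite[Tag 07GC]{SP}, the ring $R$ is a filtered colimit of smooth $B$-algebras. Localising them at the preimages of $\fm_R$, we write $R$ as a filtered colimit of local rings of smooth $B$-schemes at points of their closed fibres. These rings are domains. The torsor $E$, the element $f$ and the trivialisation descend to one of them. So we may assume that $R$ itself is such a ring.

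Put
\[A=R_{\fm_BR},\qquad D=A[1/r].\]
The homomorphism $B\to A$ is regular, and its closed fibre is a field. Hence $A$ is normal and $\dim A=\dim B$. Moreover, $A$ is regular, respectively unramified regular, if $B$ is so. The ring $D$ is a Dedekind domain or a field. By Proposition \ref{prop:key}, it suffices to show that $E_D$ is trivial.

(a) Here $D$ is the fraction field of $R$.

(b) This is Lemma \ref{lm:dedekind}.

(c) Let $P$ be a Borel subgroup of the given extension of $G$, with unipotent radical $U$ and quotient torus $T=P/U$. A generic section of $E$ gives a generic section of $E_D/P$. The latter scheme is proper over $D$, so this section extends to $D$. Thus $E_D$ is induced from a generically trivial $P$-torsor $F$. By Lemma \ref{lm:extension}, the generically trivial $T$-torsor $F/U$ extends to $A$, so it is trivial by Theorem \ref{th:GS}(1). Hence $F$ is induced from a $U$-torsor over $D$. This torsor is trivial, since $U$ is an iterated extension of vector groups and $\Spec D$ is affine.

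(d) By Lemma \ref{lm:extension}, the torsor $E_D$ extends to $A$. The extension is trivial by Theorem \ref{th:GS}(3).
\end{proof}

\begin{example}
One cannot drop all of the assumptions (a)--(d). Take $R=B=\mathbb C[[x,y,z]]/(xy-z^2)$ and $r=x-y^2$. The ring $B/(r)\cong\mathbb C[[y,z]]/(y^3-z^2)$ is a domain, so
\[\operatorname{Pic}(B[1/r])\cong\operatorname{Cl}(B)\cong\mathbb Z/2.\]
Thus the conclusion fails for $G=\mathbb G_m$.
\end{example}

\section{Applications}\label{sect:appl}

\subsection{Complete regular local rings}

\begin{corollary}\label{cor:complete}
Let $B$ be a complete regular local ring of dimension two, $0\neq r\in\fm_B$, and $R=B[[z_1,\dots,z_n]]$. Let $G$ be a reductive $R$-group such that $G_{R/(r)}$ is totally isotropic. Suppose that $G$ is semisimple and simply connected, or that $G$ is quasi-split, or that $B$ is unramified. Then every generically trivial $G$-torsor over $R[1/r]$ is trivial.
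\end{corollary}

\begin{proof}
Let $G_0$ be the $B$-group obtained by setting $z_1=\dots=z_n=0$. The scheme of isomorphisms between $G$ and $(G_0)_R$ is smooth over $R$ \cite[XXIV]{SGA3}, and it has a point over the residue field. So $G\cong(G_0)_R$ by Hensel's lemma.

The closed fibre of $G_0$ has a strictly proper parabolic subgroup. The scheme of parabolic subgroups is smooth \cite[XXVI]{SGA3}, so this subgroup lifts to $B$. The lift is strictly proper, because the type of a parabolic subgroup is locally constant. Finally, $B\to R$ is regular since $B$ is excellent. The claim follows from cases (b), (c) and (d) of Theorem \ref{th:main}.
\end{proof}

The two families in the introduction correspond to $B=W[[u]]$ and $B=W[[x,y]]/(p-g)$.

\subsection{Groups with bad reduction}

\begin{corollary}\label{cor:generic}
Let $O$ be a discrete valuation ring with fraction field $K$, let $X$ be an integral smooth $O$-scheme, and let $G$ be a totally isotropic reductive $K$-group. Let $E$ be a generically trivial $G$-torsor over $X_K$. Then every point of the closed fibre of $X$ has an open neighbourhood $U\subset X$ such that $E$ is trivial over $U_K$.
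\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main}(a) to the local ring of the point, and spread out the trivialisation.
\end{proof}

\begin{corollary}\label{cor:modules}
Let $O$ be a discrete valuation ring with fraction field $K$, and $O\to R$ a regular local homomorphism. Let $\Delta$ be a finite-dimensional central division $K$-algebra, and put $\Lambda=\Delta\otimes_OR$. If a finitely generated projective $\Lambda$-module becomes free of rank $n\geq2$ over $\Delta\otimes_K\operatorname{Frac}R$, then it is free.
\end{corollary}

\begin{proof}
The scheme of isomorphisms from $\Lambda^n$ to the module is a generically trivial torsor over $R\otimes_OK$ under the $K$-group $\mathrm{GL}_n(\Delta)$. For $n\geq2$, the upper triangular matrices form a strictly proper parabolic subgroup. The claim follows from Theorem \ref{th:main}(a).
\end{proof}

\appendix

\section{Finite residue fields}\label{app:finite}

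The proof below uses Panin's device of enlarging residue fields by a finite \'etale cover; see \cite{Pan} and \cite[Section 6]{CesQS}.

\begin{lemma}\label{lm:gauss}
Let $R$ be a Noetherian local ring, $r\in R$, and $G$ a totally isotropic reductive group over $R[1/r]$. If a $G$-torsor $E$ over $R[1/r]$ becomes trivial over $R(s)[1/r]$, then $E$ is trivial.
\end{lemma}

\begin{proof}
The torsor $E$ is trivial over $R[s][1/(rg)]$ for some $g\notin\fm_RR[s]$. If the residue field $\kappa$ of $R$ is infinite, we evaluate at an element $a\in R$ such that $g(a)$ is a unit. So assume that $\kappa$ is finite.

Step 1) Let $Y\subset\PP^1_R$ be the sum of the zero section, the section at infinity, and the divisor of the homogenisation of $g$. It is an effective Cartier divisor, finite and flat over $R$. Denote its closed points by $y_0,\dots,y_m$, where $y_0$ lies on the zero section. Let $\Sigma$ be the semilocal ring of $\PP^1_R$ at these points. Then $Y=\Spec\Sigma/\gamma\Sigma$ for an element $\gamma$ of the Jacobson radical, and $E$ is trivial over $\Sigma[1/(r\gamma)]$.

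Choose $n\geq3$ so large that there are at least $m+1$ monic irreducible polynomials over $\kappa$ of each degree $\geq n-1$. By the Chinese remainder theorem, there is a monic $f\in\Sigma[z]$ of degree $n$ with the following properties. Its reductions at $y_1,\dots,y_m$ are irreducible. Its restriction to the zero section is $zf_0(z)$, where $f_0\in R[z]$ has irreducible reduction.

Then $\Sigma'=\Sigma[z]/(f)$ is finite \'etale over $\Sigma$, and $z=0$ defines an $R$-homomorphism $\sigma\colon\Sigma'\to R$. The ring $\Sigma'$ has $m+2$ closed points $u_j$. One of them has degree one over $\kappa$, and the others have degree at least $n-1$. So there are pairwise distinct monic irreducible $P_j\in\kappa[T]$ with $\kappa[T]/(P_j)\cong\kappa(u_j)$.

Step 2) The local ring of $\Sigma'/\fm_R\Sigma'$ at $u_j$ is a discrete valuation ring with finite residue field. So its quotient by the square of the maximal ideal is isomorphic to $\kappa[T]/(P_j^2)$ as a $\kappa$-algebra. Choose $\tau\in\Sigma'$ that maps to $T$ in each of these quotients, and consider
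\[R[T]\to\Sigma',\qquad T\mapsto\tau.\]
This homomorphism is essentially \'etale, since $d\tau$ generates $\Omega_{\Sigma'/R}$ at every closed point.

The element $\tau$ generates each local factor of the Artinian $\kappa$-algebra $\Sigma'/(\gamma,\fm_R)$, because it generates the residue field and $P_j(\tau)$ generates the maximal ideal. As the $P_j$ are distinct, $\tau$ generates the whole algebra. By Nakayama's lemma, the finite free $R$-algebra $\Sigma'/\gamma\Sigma'$ is therefore $R[T]/(H)$ for a monic polynomial $H$. By Lemma \ref{lm:retraction}, we have $H\Sigma'=\gamma\Sigma'$.

Step 3) By Lemma \ref{lm:patching}, the torsor $E_{\Sigma'[1/r]}$ descends to a torsor $F$ over $\A^1_{R[1/r]}$ that is trivial outside $H=0$. Since $H$ is monic, gluing with the trivial torsor extends $F$ to a torsor over $\PP^1_{R[1/r]}$ that is trivial at infinity. So $F$ is trivial by Theorem \ref{th:horrocks}. The restriction of $F$ to the section $T=\sigma(\tau)$ is $E$.
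\end{proof}

\section{Torsors over Dedekind domains}\label{app:dedekind}

We recall an approximation argument that goes back to Harder \cite{Har}; see also \cite{PS}. It uses the following fact from \cite[Fait 4.3, Lemme 4.5]{Gil}, applied to each simple factor. Let $O$ be a complete discrete valuation ring with fraction field $F$, and let $G$ be a semisimple simply connected $O$-group. Let $U^+$ and $U^-$ be the unipotent radicals of opposite strictly proper parabolic subgroups of $G$. Then
\begin{equation}\label{eq:gille}
G(F)=\langle U^+(F),U^-(F)\rangle\cdot G(O).
\end{equation}

\begin{lemma}\label{lm:dedekind}
Let $D$ be a Dedekind domain or a field, and let $G$ be a totally isotropic semisimple simply connected $D$-group. Every generically trivial $G$-torsor $E$ is trivial.
\end{lemma}

\begin{proof}
Choose $f\neq0$ and a section $e\in E(D[1/f])$. For each of the finitely many primes $v$ containing $f$, let $O_v$ be the completion of $D$ at $v$, and let $F_v$ be its fraction field. By Theorem \ref{th:GS}(2), there is $g_v\in G(F_v)$ such that $eg_v\in E(O_v)$.

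Since $\Spec D$ is affine, a strictly proper parabolic subgroup of $G$ has an opposite one, and their unipotent radicals $U^\pm$ are isomorphic to vector bundles as $D$-schemes \cite[XXVI, Sections 2 and 4]{SGA3}. The ring $D[1/f]$ is dense in $\prod_vF_v$. Hence $U^\pm(D[1/f])$ is dense in $\prod_vU^\pm(F_v)$.

By \eqref{eq:gille}, each open subset $g_vG(O_v)$ of $G(F_v)$ contains a product of elements taken alternately from $U^+(F_v)$ and $U^-(F_v)$. Inserting trivial factors, we may assume that these products have the same shape for all $v$. Approximating the factors one by one, we find $g\in G(D[1/f])$ that lies in $g_vG(O_v)$ for every $v$. The section $eg\in E(D[1/f])$ is then integral at every $v$. Since $E$ is affine, $eg\in E(D)$.
\end{proof}

\end{document}
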